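\documentclass[11pt,a4paper]{scrartcl}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\setlist[enumerate]{itemsep=0mm,label=\textit{(\alph*)}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Rd}{\mathcal{R}_d}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{The stress defect of a vertex pair and the number of its distances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A pair of vertices $\{u,v\}$ is linked in a graph $G$ in $\CC^d$ if the edge lengths of a generic realization leave only finitely many values for the squared distance of $u$ and $v$. Garamv\"olgyi proved that there is just one value when the pair is stress-linked, that is, when adding the edge $uv$ does not decrease the dimension of the shared stress kernel.

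We extend this theorem to all linked pairs. If the dimension decreases by $\delta \geq 1$, then there are at most $(11\min\{d,\delta\})^{d\delta}$ values, however large $G$ is. For each fixed $d$ this is best possible up to the base of the exponential, since $2^\delta$ values can occur. For $\delta=1$ we determine the exact number, which is one or two.

As applications, we obtain a necessary and sufficient condition for a pair to be globally linked in $\CC^d$, a randomized algorithm that tests it in time $2^{O(\delta)}|V(G)|^{O(1)}$ in each fixed dimension, and quantitative versions of the known theorems on gluing and on vertex-redundantly linked pairs.
\end{abstract}

\section{Introduction}

A basic question in rigidity theory is how far the edge lengths of a generic realization of a graph $G$ determine the distance between two nonadjacent vertices $u$ and $v$. Working in $\CC^d$, let us write $\nu_d(G,uv)$ for the number of values that the squared distance can take. The pair $\{u,v\}$ is \emph{$\Rd$-linked} if this number is finite, and \emph{globally linked in $\CC^d$} if it is one. (Formal definitions follow in Section~\ref{sec:prelim}.) Finiteness is a rank condition on the rigidity matrix. The number itself is much harder to control.

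The main tool for proving uniqueness is the \emph{shared stress kernel}, the common kernel of the stress matrices of a generic realization. Let $k_d(G)$ be its dimension. By the work of Connelly~\cite{Con} and of Gortler, Healy and Thurston~\cite{GHT}, a graph on at least $d+2$ vertices is globally $d$-rigid exactly when $k_d(G)=d+1$. Garamv\"olgyi~\cite{Gar} found a version of the sufficiency part for a single pair. He called an $\Rd$-linked pair \emph{$d$-stress-linked} if $k_d(G+uv)=k_d(G)$, and proved that such pairs are globally linked in $\CC^d$~\cite[Theorem 4.2]{Gar}. Garamv\"olgyi, Jackson and Jord\'an~\cite{GJJ} used this to show that vertex-redundantly linked pairs are globally linked, and Jord\'an and Tanigawa~\cite{JT} proved the converse of Garamv\"olgyi's theorem for $d=2$.

Garamv\"olgyi's theorem gives no information once $k_d(G+uv)<k_d(G)$. One can then fall back on estimates for the number of realizations, such as that of Borcea and Streinu~\cite{BS}, but these are exponential in the number of vertices. We show that the size of the graph is irrelevant. Let us call
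\[
\delta=k_d(G)-k_d(G+uv)
\]
the \emph{stress defect} of the $\Rd$-linked pair $\{u,v\}$. Our main result (Theorem~\ref{thm:main}) is that
\[
\nu_d(G,uv)\ \leq\ \prod_{i=1}^{d}\prod_{j=1}^{\delta}\frac{(d+2)\delta-d+i+j-1}{i+j-1}.
\]
For $\delta=0$ the product is empty, and we recover Garamv\"olgyi's theorem. For $\delta\geq1$ it is at most $(11\min\{d,\delta\})^{d\delta}$. Powers of paths give $2^\delta$ values (Example~\ref{ex:path}), so in each fixed dimension the largest possible number of values is $2^{\Theta(\delta)}$. When $\delta=1$ the sharp bound is two in every dimension, and a single stress tells us whether the pair is globally linked (Theorem~\ref{thm:one}).

The proof has two steps. First, we apply the new stress of $G+uv$ to the members of the shared stress kernel of $G$, and consider the vertices at which equilibrium fails. We show that the restriction of the kernel to these vertices has dimension at most $(d+2)\delta+1$ (Lemma~\ref{lem:active}). This uses an infinitesimal form of the projective rescaling of stresses~\cite{RW}, an operation that also underlies the cocircuit theorem of~\cite{Gar}. Second, we attach to each solution a determinant that depends only on this restriction and vanishes at all the other solutions. The bound then follows from linear independence, as in the classical argument for two-distance sets~\cite{LRS}.

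The argument bounds the total degree of a polynomial equation satisfied by the distance. In Section~\ref{sec:app} we use this to turn the sufficient condition of~\cite{Gar} into a necessary and sufficient one (Theorem~\ref{thm:criterion}). It follows that in each fixed dimension $\nu_d(G,uv)$ can be computed in randomized time $2^{O(\delta)}|V(G)|^{O(1)}$ (Corollary~\ref{cor:algorithm}). We also extend the gluing theorem of~\cite{Gar} to separators of any size, and the theorem of~\cite{GJJ} to any number of critical vertices (Theorem~\ref{thm:critical} and Corollary~\ref{cor:gluing}).

\section{Preliminaries}\label{sec:prelim}

Throughout, $d$ is a positive integer and $G=(V,E)$ is a simple graph. Orthogonal complements are taken with respect to the standard bilinear form, and $\one$ is the all-ones vector.

\subsection{Basic notions}

We view a \emph{configuration} $p\colon V\to\CC^d$ as a $V\times d$ matrix with rows $p(z)$ and columns $p^1,\dots,p^d$, and we put $\hat p=(p\mid\one)$. For a subspace $K\subseteq\CC^V$, we write $K^d$ for the space of configurations whose columns lie in $K$. Let
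\[
m_{ab}(p)=\sum_{c=1}^d (p^c_a-p^c_b)^2,\qquad m_G(p)=(m_{ab}(p))_{ab\in E}.
\]
The frameworks $(G,p)$ and $(G,q)$ are \emph{equivalent} if $m_G(p)=m_G(q)$.

A configuration is \emph{generic} if its entries are algebraically independent over $\QQ$. We use two facts about this notion without further comment. First, any generic configuration can be carried to any other by an automorphism of $\CC$. Hence ranks, supports and numbers of solutions that are defined over $\QQ$ do not depend on the generic configuration chosen. Second, if a linear space contains a generic configuration, then the generic configurations are Zariski dense in it, because the others are covered by countably many proper subvarieties.

The \emph{rigidity matroid} $\Rd(G)$ is the row matroid of the Jacobian of $m_G$ at a generic configuration. Equivalently, a set of edges is independent if the corresponding polynomials $m_{ab}$ are algebraically independent. A nonadjacent pair $\{u,v\}$ is \emph{$\Rd$-linked} in $G$ if $uv$ lies in a circuit of $\Rd(G+uv)$. For generic $p$ we define
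\[
\nu_d(G,uv)=\bigl|\{m_{uv}(q): q\in\CC^{V\times d},\ m_G(q)=m_G(p)\}\bigr|.
\]
The pair is \emph{globally linked in $G$ in $\CC^d$} if $\nu_d(G,uv)=1$, and $G$ is \emph{globally $d$-rigid} if all pairs are globally linked. The latter notion agrees with its real counterpart~\cite{GT}.

\subsection{Equilibrium stresses}

The \emph{matrix} of a weighting $\omega\in\CC^E$ is the symmetric matrix $\Omega$ for which $x^T\Omega x=\sum_{ab\in E}\omega_{ab}(x_a-x_b)^2$. Thus, for every configuration $q$,
\begin{equation}\label{eq:energy}
\omega\cdot m_G(q)=\sum_{c=1}^d (q^c)^T\Omega q^c .
\end{equation}
Let $\cA$ be the space of symmetric $V\times V$ matrices whose off-diagonal entries vanish outside $E$. The matrices of weightings of $E$ are precisely the members of $\cA$ that annihilate $\one$.

The weighting $\omega$ is a \emph{stress} of $(G,p)$ if $\Omega p=0$, that is, if $\omega$ annihilates the image of the Jacobian of $m_G$ at $p$. The \emph{shared stress kernel} $K(G,p)\subseteq\CC^V$ is the common kernel of the matrices of all stresses of $(G,p)$. (It is denoted by $K_1(G,p)$ in~\cite{Gar}.) It contains the columns of $\hat p$. We write $k_d(G)$ for its dimension when $p$ is generic. The dimensions of the stress space and of the shared stress kernel are constant on a Zariski open set containing all generic configurations.

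\begin{theorem}[\cite{Con}; see \cite{Gar} for the complex case]\label{thm:connelly}
If $p$ is generic and $(G,q)$ is equivalent to $(G,p)$, then $q\in K(G,p)^d$.
\end{theorem}

\begin{theorem}[\cite{GHT,GT}]\label{thm:ght}
A graph on at least $d+2$ vertices is globally $d$-rigid if and only if $k_d(G)=d+1$.
\end{theorem}

\section{The stress defect}\label{sec:defect}

Let $\{u,v\}$ be a nonadjacent $\Rd$-linked pair in $G$. Its \emph{stress defect} is $\delta=k_d(G)-k_d(G+uv)$, so the pair is $d$-stress-linked exactly when $\delta=0$. We define
\[
N(a,b,c)=\prod_{i=1}^a\prod_{j=1}^b\frac{c+i+j-1}{i+j-1},\qquad
B(d,\delta)=N\bigl(d,\delta,(d+2)\delta-d\bigr).
\]
For nonnegative integer arguments, $N$ is MacMahon's count of the plane partitions in a box, and it is nondecreasing in each argument.

\begin{theorem}\label{thm:main} \emph{(The stress defect bounds the number of distances.)}\newline
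If $\{u,v\}$ is a nonadjacent $\Rd$-linked pair in $G$ with stress defect $\delta$, then
\[
\nu_d(G,uv)\leq B(d,\delta).
\]
Here $B(d,0)=1$, and $B(d,\delta)\leq(11\min\{d,\delta\})^{d\delta}$ for $\delta\geq1$.
\end{theorem}

Exponential growth in $\delta$ cannot be avoided in any dimension.

\begin{example}\label{ex:path} \emph{(Powers of paths.)}
Let $\delta\geq1$ and $n=d+1+\delta$. Define $G$ on $\{1,\dots,n\}$ by joining $i$ and $j$ when $1\leq|i-j|\leq d$, and let $u=1$, $v=n$. Since $G$ arises from $K_{d+1}$ by adding vertices of degree $d$, it is $\Rd$-independent and rigid. So $k_d(G)=n$ and $\{u,v\}$ is $\Rd$-linked. The graph $G+uv$ arises from $K_{d+2}$ by $1$-extensions, each performed on the edge joining the first and last vertices. It is therefore globally $d$-rigid~\cite{Con}, and by Theorem~\ref{thm:ght} the stress defect is $\delta$.

For $1\leq i\leq\delta$, reflect the vertices after $i+d$ in the hyperplane through the vertices $i+1,\dots,i+d$. This preserves genericity and the edge lengths. It changes $m_{i,i+d+1}$ and preserves $m_{j,j+d+1}$ for $j\neq i$. Composing such reflections gives $2^\delta$ equivalent, pairwise noncongruent generic frameworks. As $G+uv$ is globally $d$-rigid, their values of $m_{uv}$ are distinct. Hence $\nu_d(G,uv)\geq2^\delta$.
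\end{example}

For the rest of the section we fix $G$, $\{u,v\}$ and $\delta$ as in Theorem~\ref{thm:main}. We also fix a generic configuration $p$, and put $G'=G+uv$ and $K=K(G,p)$. If $q\in K^d$ is generic, then the stress space of $(G,q)$ contains that of $(G,p)$ and has the same dimension, so $K(G,q)=K$.

Fix a circuit $C$ of $\Rd(G')$ containing $uv$. For generic $q$, let $\omega(q)$ be the unique stress of $(G',q)$ that is supported on $C$ and has weight $1$ on $uv$. Let $\Omega(q)$ be its matrix. These are rational functions of $q$ over $\QQ$, and $\Omega(q)\hat q=0$ wherever they are defined. For generic $q$, the stress space of $(G',q)$ is spanned by $\omega(q)$ and the stresses of $(G,q)$. Consequently,
\begin{equation}\label{eq:defect}
K(G',q)=K\cap\ker\Omega(q)\quad\text{and}\quad\dim\Omega(q)K=\delta
\qquad\text{for generic }q\in K^d.
\end{equation}
We abbreviate $\Omega(p)$ to $\Omega$. A symmetric matrix $M$ \emph{vanishes on $K\times K$} if $x^TMy=0$ for all $x,y\in K$.

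\subsection{The distance polynomial}

We begin with an infinitesimal form of the linearity of the Gauss fiber $\overline{m_G(K^d)}$, see~\cite{GHT,Gar}. It will be essential that the matrices in the statement may have arbitrary diagonal entries.

\begin{lemma}\label{lem:kernel} \emph{(Quadratic forms on the shared stress kernel.)}
\begin{enumerate}
\item Every $V\times(d+1)$ matrix with columns in $K^\perp$ equals $M_0\hat p$ for some $M_0\in\cA$ that vanishes on $K\times K$.
\item If $M\in\cA$ and $x^TM\hat p=0$ for all $x\in K$, then $M$ vanishes on $K\times K$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textit{(a)} For a $V\times(d+1)$ matrix $Q$, let $\mathcal S(Q)=\{\Theta\in\cA:\Theta Q=0\}$. Thus $\mathcal S(\hat q)$ is the space of stress matrices of $(G,q)$. Every $Q$ near $\hat p$ has the form $D\hat q$, with $D$ invertible and diagonal and $q$ near $p$, and then $\mathcal S(Q)=D^{-1}\mathcal S(\hat q)D^{-1}$. Hence near $\hat p$ both $\mathcal S(Q)$ and the common kernel of its members have constant dimension, and so they vary holomorphically.

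Take $\Theta\in\mathcal S(\hat p)$ and any $V\times(d+1)$ matrix $Y$. Extend $\Theta$ to a holomorphic curve $\Theta(\tau)\in\mathcal S(\hat p+\tau Y)$, and let $\dot\Theta\in\cA$ be its derivative at zero. Then $\dot\Theta\hat p=-\Theta Y$. Any $y\in K$ extends to a curve $y(\tau)$ with $\Theta(\tau)y(\tau)=0$. For $x\in K$ this gives $x^T\dot\Theta y=-x^T\Theta\dot y=0$, so $\dot\Theta$ vanishes on $K\times K$.

Finally, $K^\perp$ is the sum of the column spaces of the matrices $\Theta$. Hence the products $\Theta Y$ span the space of matrices with columns in $K^\perp$.

\textit{(b)} By \textit{(a)}, there is an $M_0\in\cA$ vanishing on $K\times K$ with $M_0\hat p=M\hat p$. Then $M-M_0$ is a stress matrix of $(G,p)$, and so it annihilates $K$.
\end{proof}

Let $L\subseteq\CC^E$ be the linear span of $m_G(K^d)$, and let $H\subseteq L\times\CC$ be the Zariski closure of $m_{G'}(K^d)$. We write points of $L\times\CC$ as $(\ell,\zeta)$, where $\zeta$ corresponds to $uv$.

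\begin{lemma}\label{lem:poly} \emph{(The distance polynomial.)}
\begin{enumerate}
\item The map $m_G\colon K^d\to L$ is a submersion at $p$.
\item $H$ is the zero set of an irreducible polynomial $P(\ell,\zeta)$. The polynomial $P(m_G(p),\zeta)$ is nonzero, and $\deg_\zeta P=\nu_d(G,uv)$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textit{(a)} Suppose that a weighting of $E$, with matrix $M$, annihilates the image of the differential. Then $x^TMp=0$ for all $x\in K$, and $M\one=0$. By Lemma~\ref{lem:kernel}(b) and~\eqref{eq:energy}, the weighting annihilates $L$.

\textit{(b)} The variety $H$ is irreducible, and by \textit{(a)} it dominates $L$. The squared lengths of the edges of $C$ satisfy a polynomial relation over $\QQ$ of positive degree in $\zeta$. Its leading coefficient in $\zeta$ is nonzero at $m_G(p)$, because $C-uv$ is independent. Thus $H$ has finitely many points over $m_G(p)$. It follows that $H$ is a hypersurface and that $P(m_G(p),\zeta)$ is nonzero.

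The set $m_{G'}(K^d)$ contains a dense open subset of $H$. So for $\ell$ in a dense open subset of $L$, the polynomial $P(\ell,\cdot)$ has $\deg_\zeta P$ distinct roots, and these are exactly the values of $m_{uv}$ on $K^d\cap m_G^{-1}(\ell)$. Choose a generic $q\in K^d$ with $m_G(q)$ in this subset. By Theorem~\ref{thm:connelly}, all configurations equivalent to $q$ lie in $K^d$. Hence $\deg_\zeta P=\nu_d(G,uv)$.
\end{proof}

\subsection{Active vertices}

Let us call a vertex $z$ \emph{active} if $(\Omega x)_z\neq0$ for some $x\in K$, and let $X$ be the set of active vertices. This set does not depend on the generic configuration $p$. It follows by density that
\begin{equation}\label{eq:support}
\Omega(q)x\text{ is supported on }X\text{ whenever }x\in K,\ q\in K^d\text{ and }\Omega(q)\text{ is defined.}
\end{equation}
Let $K|_X\subseteq\CC^X$ be the space of restrictions of members of $K$ to $X$. The next lemma is the step that removes the dependence on the size of $G$.

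\begin{lemma}\label{lem:active} \emph{(The kernel is small on the active vertices.)}\newline
We have $\dim K|_X\leq(d+2)\delta+1$.
\end{lemma}

\begin{proof}
For $h\in\CC^V$, let $D_h$ be the diagonal matrix with diagonal $h$, and put
\[
M_h=D_h\Omega+\Omega D_h.
\]
The entries of $M_h$ are $(h_a+h_b)\Omega_{ab}$, so $M_h\in\cA$ whenever $h_u+h_v=0$. For $x\in K$ and $y\in\ker\Omega$ we have
\begin{equation}\label{eq:star}
x^TM_hy=\sum_{z\in V}h_z(\Omega x)_z\,y_z .
\end{equation}

Let $K'=K\cap\ker\Omega$, which has codimension $\delta$ in $K$ by~\eqref{eq:defect}. Choose $Z\subseteq X$ with $|Z|=\dim K'|_X$ and $K'|_Z=\CC^Z$. Since $\dim K|_X\leq|Z|+\delta$, it suffices to show that $|Z|\leq(d+1)\delta+1$.

Consider the following linear conditions on a vector $h$ supported on $Z$:
\[
h_u+h_v=0,\qquad \sum_{z\in Z}h_zw_z\,\hat p(z)=0\quad\text{for all }w\in\Omega K.
\]
As $\dim\Omega K=\delta$, they amount to at most $(d+1)\delta+1$ equations. Suppose that $h$ satisfies them. Then $M_h\in\cA$, and applying~\eqref{eq:star} to the columns of $\hat p$ gives $x^TM_h\hat p=0$ for all $x\in K$. By Lemma~\ref{lem:kernel}(b), $M_h$ vanishes on $K\times K$.

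Now fix $z\in Z$. Choose $y\in K'$ that is $1$ at $z$ and $0$ on $Z-z$, and choose $x\in K$ with $(\Omega x)_z\neq0$. Then~\eqref{eq:star} reads $0=h_z(\Omega x)_z$, so $h_z=0$. Thus the equations have only the zero solution, and $|Z|\leq(d+1)\delta+1$.
\end{proof}

\subsection{The degree of the distance polynomial}

Let $s$ be the rank of the bilinear form $(x,y)\mapsto x^T\Omega y$ on $K$. By~\eqref{eq:defect} we have $s\leq\delta$.

\begin{proposition}\label{prop:degree} \emph{(Degree bound.)}\newline
If $s=0$, then $P$ is linear. If $s\geq1$ and $\rho=\dim K|_X-1$, then $\rho\geq d$ and the total degree of $P$ is at most $N(d,s,\rho-d)$.
\end{proposition}

\begin{proof}
We regard weightings of $E(G')$ as linear functionals on $L\times\CC$. The functionals $\omega(q)$ are nonzero, since their coefficient of $\zeta$ is $1$. If $s=0$, then $\omega(p)$ vanishes on $H$ by~\eqref{eq:energy}, so $H$ is a hyperplane.

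Assume that $s\geq1$. Let $U=K|_X/\langle\one\rangle$, a space of dimension $\rho$, and write $\bar q\in U^d$ for the image of $q\in K^d$. By~\eqref{eq:support} and $\Omega(q)\one=0$, the value $x^T\Omega(q)y$ for $x,y\in K$ depends only on the image of $x$ in $U$. By symmetry the same is true for $y$. Thus $\Omega(q)$ induces a symmetric bilinear form $\beta_q$ on $U$. Let $O\subseteq K^d$ be a dense Zariski open set on which $\omega$ is defined, $\beta_q$ has rank $s$, and $m_G\colon K^d\to L$ is a submersion.

Put $r=\deg P$. A general affine line $\Lambda\subseteq L\times\CC$ meets $H$ transversally in $r$ distinct smooth points, all of which lie in $m_{G'}(O)$. Write them as $m_{G'}(q_1),\dots,m_{G'}(q_r)$ with $q_i\in O$. We shall construct polynomials $F_1,\dots,F_r$ on $U^d$ such that
\begin{equation}\label{eq:diagonal}
F_i(\bar q_j)\neq0\iff i=j,\qquad\text{and}\qquad F_i(xg)=(\det g)^sF_i(x)\ \text{ for all }g\in\mathrm{GL}_d(\CC).
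\end{equation}

Fix $i$. Let $\varphi_1,\dots,\varphi_s$ be a basis of the linear forms on $U$ that vanish on $\ker\beta_{q_i}$. These forms vanish on the columns of $\bar q_i$.

The differential of $m_{G'}\colon K^d\to H$ at $q_i$ maps onto the tangent space of $H$, so this tangent space is the kernel of $\omega(q_i)$. By transversality, $\omega(q_i)$ is not constant on $\Lambda$. It vanishes at $m_{G'}(q_i)$ by~\eqref{eq:energy}, and hence it is nonzero at $m_{G'}(q_j)$ for $j\neq i$. Using~\eqref{eq:energy} again, we see that
\begin{equation}\label{eq:nonzero}
\bigl(\varphi_a(\bar q_j^{\,c})\bigr)_{a\leq s,\,c\leq d}\neq0\qquad\text{for }j\neq i.
\end{equation}

For $Y\in K^d$, let $\dot\omega$ and $\dot\beta$ be the derivatives of $\omega(q)$ and $\beta_q$ at $q_i$ in the direction $Y$. Differentiating $\Omega(q)q=0$ gives
\begin{equation}\label{eq:derivative}
\dot\beta(\bar q_i^{\,c},\cdot)=-\beta_{q_i}(\bar Y^c,\cdot)\qquad(c=1,\dots,d).
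\end{equation}
Since the rank of $\beta_q$ is constant on $O$, the form $\dot\beta$ vanishes on $\ker\beta_{q_i}\times\ker\beta_{q_i}$.

Choose $\kappa\in\CC$ so that $\eta=\dot\omega+\kappa\,\omega(q_i)$ is constant on $\Lambda$. The corresponding form $\gamma=\dot\beta+\kappa\beta_{q_i}$ also vanishes on $\ker\beta_{q_i}\times\ker\beta_{q_i}$. So there are linear forms $\mu_1,\dots,\mu_s$ on $U$ with
\[
\gamma(x,x)=\sum_{a=1}^s\mu_a(x)\varphi_a(x).
\]
By~\eqref{eq:energy}, $\eta$ vanishes at $m_{G'}(q_i)$, and therefore on all of $\Lambda$. This means that
\begin{equation}\label{eq:relation}
\sum_{a=1}^s\sum_{c=1}^d\mu_a(\bar q_j^{\,c})\,\varphi_a(\bar q_j^{\,c})=0\qquad\text{for all }j.
\end{equation}
On the other hand, polarization and~\eqref{eq:derivative} give
\[
\frac12\sum_{a=1}^s\mu_a(\bar q_i^{\,c})\,\varphi_a=\gamma(\bar q_i^{\,c},\cdot)=-\beta_{q_i}(\bar Y^c,\cdot).
\]
By choosing $Y$ we can make the right-hand side any combination of the $\varphi_a$, independently for each $c$. Hence the vector $(\mu_a(\bar q_i^{\,c}))_{a,c}$ can be made equal to any member of $\CC^{sd}$.

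Choose $sd$ directions $Y$ for which these vectors form a basis, and let $\mu_{t,1},\dots,\mu_{t,s}$ be the forms obtained from the $t$-th direction. For $x\in U^d$, let $F_i(x)$ be the determinant of the $sd\times sd$ matrix with entry $\mu_{t,a}(x^c)$ in row $t$ and column $(a,c)$. Then $F_i(\bar q_i)\neq0$ by construction. For $j\neq i$, the vector in~\eqref{eq:nonzero} lies in the kernel of this matrix at $\bar q_j$ by~\eqref{eq:relation}, so $F_i(\bar q_j)=0$. Replacing $x$ by $xg$ multiplies each of the $s$ blocks of $d$ columns by $g$. This proves~\eqref{eq:diagonal}.

By~\eqref{eq:diagonal}, the polynomials $F_1,\dots,F_r$ are linearly independent. By the Cauchy formula, the polynomials on $U^d$ with the transformation rule in~\eqref{eq:diagonal} form the Schur module of $U^*$ whose shape is a rectangle with $d$ rows of length $s$. This module is nonzero only if $\rho\geq d$. The hook-content formula then gives its dimension as
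\[
\prod_{i=1}^d\prod_{j=1}^s\frac{\rho+j-i}{i+j-1}=N(d,s,\rho-d).
\]
(See~\cite{Ful} for both formulas.) Hence $r\leq N(d,s,\rho-d)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $s\leq\delta$, and $\rho\leq(d+2)\delta$ by Lemma~\ref{lem:active}. So Lemma~\ref{lem:poly} and Proposition~\ref{prop:degree} give
\begin{equation}\label{eq:total}
\nu_d(G,uv)=\deg_\zeta P\leq\deg P\leq B(d,\delta).
\end{equation}
For the last assertion, let $\delta\geq1$, $a=\min\{d,\delta\}$ and $b=\max\{d,\delta\}$. Each numerator in $B(d,\delta)$ is less than $(d+3)\delta\leq4ab$. The product of the denominators is at least $(b!)^a\geq(b/e)^{ab}$. Hence $B(d,\delta)\leq(4ea)^{d\delta}\leq(11a)^{d\delta}$.
\end{proof}

\subsection{Pairs of stress defect one}

In the first case beyond stress-linked pairs we can give an exact answer.

\begin{theorem}\label{thm:one} \emph{(Characterization for stress defect one.)}\newline
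Suppose that $\delta=1$. If $\Omega$ vanishes on $K\times K$, then $\{u,v\}$ is globally linked in $G$ in $\CC^d$. Otherwise $\nu_d(G,uv)=2$, and $u,v$ lie in a set of $d+2$ vertices in which all other pairs are globally linked in $G$ in $\CC^d$.
\end{theorem}

\begin{proof}
The first statement is the case $s=0$ of Proposition~\ref{prop:degree}, so let $s=1$. Let $\eps_z\in K^*$ be the coordinate function $x\mapsto x_z$, and let $A=\langle\eps_z:z\in X\rangle$.

For generic $q\in K^d$ we can write $\Omega(q)x=\varphi_q(x)w_q$ for $x\in K$. Here $\varphi_q\in K^*$ is nonzero and vanishes on the columns of $\hat q$, and $w_q$ has support $X$. The form $\varphi_q(x)\,w_q^Ty$ on $K$ is symmetric and nonzero. So $\varphi_q$ is proportional to $x\mapsto w_q^Tx$, and in particular $\varphi_q\in A$.

We first show that $\dim A\leq d+2$. Given $g\in\CC^X$, put $h_z=g_z/(w_p)_z$ on $X$ and $h_z=0$ elsewhere. The matrix $M_h$ from the proof of Lemma~\ref{lem:active} induces the quadratic form $2\varphi_p\sum_zg_z\eps_z$ on $K$. If $g$ satisfies the $d+2$ equations $\sum_zg_z\hat p(z)=0$ and $h_u+h_v=0$, then this form is zero by~\eqref{eq:star} and Lemma~\ref{lem:kernel}(b). Thus the kernel of the surjection $g\mapsto\sum_zg_z\eps_z$ onto $A$ has codimension at most $d+2$.

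Next let $A_1\subseteq A$ be the span of all the forms $\varphi_q$. If $\dim A_1\leq d$, then for $q$ in a dense open subset of $K^d$ no nonzero member of $A_1$ vanishes on all columns of $q$. This is impossible, so $\dim A_1\geq d+1$. The members of $A_1$ vanish at $\one$, while $\eps_z(\one)=1$. Therefore
\[
\dim A=d+2,\qquad A=A_1\oplus\langle\eps_z\rangle\quad\text{for each }z\in X.
\]

Let $W$ be the space of quadratic forms on $K$ induced by members of $\cA$. It contains $\eps_z^2$ for every $z$. By Lemma~\ref{lem:kernel}(b), it does not contain $\varphi_p^2$.

Put $X_0=X\setminus\{u,v\}$, take $z\in X_0$, and let $D$ be the diagonal matrix with a single $1$ at $z$. For generic $q\in K^d$, the matrix $D\Omega(q)+\Omega(q)D$ lies in $\cA$ and induces $2(w_q)_z\eps_z\varphi_q$. Thus $\eps_zA_1\subseteq W$, and so $\eps_zA\subseteq W$.

Suppose that $A_0=\langle\eps_z:z\in X_0\rangle$ has codimension at most one in $A$. Then the products in $A_0A$ and the squares $\eps_z^2$, $z\in X$, span all products of two members of $A$. This gives $\varphi_p^2\in W$, a contradiction. So $\dim A_0\leq d$. Any $d+1$ of the forms $\eps_z$ are independent, as we see by evaluating them on the columns of $\hat p$. Hence $|X_0|\leq d$. Since $\dim A=d+2$, it follows that $|X|=d+2$, that $u,v\in X$, and that $K|_X=\CC^X$.

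Now let $ab$ be a pair in $X$ other than $uv$. We have shown that $(\eps_a-\eps_b)^2$ is induced by some $M\in\cA$, and then $M\one\in K^\perp$. By Lemma~\ref{lem:kernel}(a), there is an $M_0\in\cA$ vanishing on $K\times K$ with $M_0\one=M\one$. So $M-M_0$ is the matrix of a weighting of $E$, and by~\eqref{eq:energy}, $m_{ab}$ is a linear function of $m_G$ on $K^d$. By Theorem~\ref{thm:connelly}, $\{a,b\}$ is globally linked.

The linear functions on $L$ obtained in this way are linearly independent, since $K|_X=\CC^X$. Substitute them, together with $\zeta$, into the Cayley--Menger determinant of $X$. The result vanishes on $H$ and has degree two in $\zeta$. It is irreducible, being the determinant of a generic symmetric matrix up to a scalar and a linear change of variables. So it is a scalar multiple of $P$, and $\nu_d(G,uv)=2$.
\end{proof}

Example~\ref{ex:path} shows that the second case occurs. So does the first, and in fact pairs of positive defect can be globally linked in every dimension $d\geq3$.

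\begin{example}\label{ex:bipartite} \emph{(Complete bipartite graphs.)}
Let $a_0,\dots,a_{d+1}$ and $b_0,\dots,b_{d+1}$ be the two sides of $K_{d+2,d+2}$, and let $uv=a_{d+1}b_{d+1}$. For any configuration $q$, the $(d+1)\times(d+1)$ matrix with entries
\[
\bigl(m_{a_ib_j}-m_{a_ib_0}-m_{a_0b_j}+m_{a_0b_0}\bigr)(q)=-2\bigl(q(a_i)-q(a_0)\bigr)\cdot\bigl(q(b_j)-q(b_0)\bigr)
\]
is singular. Only its last entry involves $m_{uv}$, and the cofactor of that entry is nonzero at a generic configuration. Hence $\{u,v\}$ is globally linked in $K_{d+2,d+2}-uv$ in $\CC^d$.

By Bolker and Roth~\cite{BR}, if $n_1,n_2\geq d+1$ and $n_1+n_2\leq\binom{d+2}{2}$, then the stress space of a generic realization of $K_{n_1,n_2}$ is the tensor product of the spaces of affine dependencies of the two sides. For $d\geq3$, it follows that $K_{d+2,d+2}$ is a circuit whose stress matrix has rank two, so our pair has $\delta=2$. In particular, the equivalence proposed in~\cite[Conjecture 6.1]{Gar} does not extend beyond the plane.

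For $d\geq4$, add a further vertex to the side containing $v$. The shared stress kernels of $K_{d+2,d+3}-uv$ and $K_{d+2,d+3}$ have codimension two and three, respectively. This gives a globally linked pair with $\delta=1$.
\end{example}

\section{Applications}\label{sec:app}

\subsection{Recognizing globally linked pairs}

Example~\ref{ex:bipartite} shows that the vanishing of the stress defect does not characterize globally linked pairs. We now use the bound on the total degree of $P$ to give a criterion that does. The passage from a degree bound to a test on finitely many Taylor coefficients is the standard technique of Hermite--Pad\'e approximation.

We keep the notation of Section~\ref{sec:defect}, and put $\ell=m_G(p)$ and $B=B(d,\delta)$. By Lemma~\ref{lem:poly}(a), $L$ is the image of $K^d$ under the Jacobian of $m_G$ at $p$. Moreover, for each $\lambda\in L$ there is a holomorphic curve $p(\tau)$ in $K^d$ with
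\begin{equation}\label{eq:curve}
p(0)=p,\qquad m_G(p(\tau))=\ell+\tau\lambda.
\end{equation}
Let $f_\lambda(\tau)=m_{uv}(p(\tau))$. Since $\{u,v\}$ is $\Rd$-linked, the constant rank theorem shows that $m_{uv}$ is a holomorphic function of $m_G$ near $p$. Thus every curve of configurations satisfying~\eqref{eq:curve} gives the same series $f_\lambda$, and its coefficients are polynomials in $\lambda$.

\begin{theorem}\label{thm:criterion} \emph{(Characterization of globally linked pairs in $\CC^d$.)}\newline
For all $\lambda$ outside a proper subvariety of $L$, the number $\nu_d(G,uv)$ is the least degree in $\zeta$ of a nonzero polynomial $R(\tau,\zeta)$ of total degree at most $B$ such that
\begin{equation}\label{eq:pade}
R(\tau,f_\lambda(\tau))\equiv0\pmod{\tau^{B^2+1}}.
\end{equation}
In particular, $\{u,v\}$ is globally linked in $G$ in $\CC^d$ if and only if, for such $\lambda$, there are polynomials $g,h$, not both zero, with $\deg g\leq B$, $\deg h\leq B-1$ and $hf_\lambda\equiv g\pmod{\tau^{B^2+1}}$.
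\end{theorem}

\begin{proof}
The existence of such an $R$ with $\deg_\zeta R\leq j$ is a rank condition on a matrix whose entries are polynomials in $\lambda$. We may therefore treat the coordinates of $\lambda$ in a basis of $L$ as indeterminates, and work over the field $\mathbb F=\CC(\lambda)$.

Let $P_\lambda(\tau,\zeta)=P(\ell+\tau\lambda,\zeta)$. The substitution $\lambda\mapsto\ell+\tau\lambda$ is an automorphism of the ring $\CC[\tau,\tau^{-1}][\lambda,\zeta]$. Also, $\tau$ does not divide $P_\lambda$, by Lemma~\ref{lem:poly}(b). So $P_\lambda$ is irreducible in $\CC[\lambda,\tau,\zeta]$ and has degree $\nu_d(G,uv)$ in $\zeta$. By Gauss's lemma it is irreducible in $\mathbb F[\tau,\zeta]$. It has total degree at most $B$ by~\eqref{eq:total}, and $P_\lambda(\tau,f_\lambda(\tau))=0$. Thus $R=P_\lambda$ is admissible.

Conversely, let $R$ be admissible. It must involve $\zeta$, since $B<B^2+1$. The resultant of $R$ and $P_\lambda$ with respect to $\zeta$ is a polynomial in $\tau$ of degree at most $B^2$. It lies in the ideal $(R,P_\lambda)$, so substituting $\zeta=f_\lambda(\tau)$ shows that it is divisible by $\tau^{B^2+1}$. Hence it is zero, and $P_\lambda$ divides $R$.
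\end{proof}

The stress defect and the coefficients of $f_\lambda$ can be found by linear algebra. Replacing the generic data by random integers gives the following result, whose routine proof is in Appendix~\ref{app:algorithm}.

\begin{corollary}\label{cor:algorithm} \emph{(Computing the number of distances.)}\newline
Fix $d$. Given a graph $G$ and an $\Rd$-linked pair $\{u,v\}$ of stress defect $\delta$, the number $\nu_d(G,uv)$ can be computed with error probability at most $1/3$ in time $2^{O(\delta)}|V|^{O(1)}$. In particular, global linkedness in $\CC^d$ can be decided in randomized polynomial time for pairs with $\delta=O(\log|V|)$.
\end{corollary}

\subsection{Critical vertices and gluing}

The stress defect can be bounded in terms of the rigidity matroid alone. Let us call a vertex $z\notin\{u,v\}$ \emph{critical} if $\{u,v\}$ is not $\Rd$-linked in $G-z$. The case $t=0$ of the next theorem is~\cite[Theorem 3.3]{GJJ}, and the first step of our proof comes from there.

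\begin{theorem}\label{thm:critical} \emph{(Pairs with few critical vertices.)}\newline
Let $t\geq0$ be an integer, and let $\{u,v\}$ be a nonadjacent $\Rd$-linked pair in $G$ with at most $d-1+t$ critical vertices. Then its stress defect is at most $t$, and $\nu_d(G,uv)\leq\binom{2t}{t}^d\leq4^{dt}$. If $t=1$, then $\nu_d(G,uv)\leq2$.
\end{theorem}

\begin{proof}
If $z\notin\{u,v\}$ is not critical, then $(G',p)$ has a stress with weight $1$ on $uv$ and weight $0$ on all edges at $z$. Its matrix differs from $\Omega$ by a stress matrix of $(G,p)$, so $z$ is not active. Hence $|X|\leq d+1+t$.

Every $w\in\Omega K$ is supported on $X$ and satisfies $w^T\hat p=0$. As $p$ is generic, this gives $\delta\leq\max\{0,|X|-d-1\}\leq t$. Thus $s\leq t$ and $\rho-d\leq t$ in Proposition~\ref{prop:degree}, and
\[
\nu_d(G,uv)\leq N(d,t,t)\leq\Bigl(\prod_{j=1}^t\frac{t+j}{j}\Bigr)^d=\binom{2t}{t}^d.
\]
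The last assertion follows from Theorems~\ref{thm:main} and~\ref{thm:one}.
\end{proof}

\begin{corollary}\label{cor:gluing} \emph{(Gluing along a separator of any size.)}\newline
Let $G=G_1\cup G_2$, where $|V(G_1)\cap V(G_2)|\leq d+1+t$ and $t\geq0$. If a nonadjacent pair $\{u,v\}$ is $\Rd$-linked in both $G_1$ and $G_2$, then $\nu_d(G,uv)\leq4^{dt}$. If $t=1$, then $\nu_d(G,uv)\leq2$.
\end{corollary}

\begin{proof}
Every critical vertex lies in $(V(G_1)\cap V(G_2))\setminus\{u,v\}$, so Theorem~\ref{thm:critical} applies.
\end{proof}

For $t=0$ this is the gluing theorem of~\cite{Gar}. Taking $G_1=G_2$ to be the graph of Example~\ref{ex:path} shows that $2^t$ values can occur.

\section{Concluding remarks}

Theorem~\ref{thm:main} and Example~\ref{ex:path} determine the growth of the number of distances with $\delta$ in each fixed dimension, up to the base of the exponential. They do not determine how this base depends on $d$. The proof of Theorem~\ref{thm:critical} gives the bound $4^{d\delta}$ whenever $\dim K|_X\leq d+1+\delta$. This inequality fails in general: for $K_{d+2,d+2}-uv$ with $d\geq3$ we have $\dim K|_X=(d+2)\delta$, within one of the bound in Lemma~\ref{lem:active}. Still, we expect that the factor $\min\{d,\delta\}$ in the base is unnecessary. We have not been able to prove this.

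\begin{conjecture}
There is an absolute constant $c$ such that every $\Rd$-linked pair of stress defect $\delta$ satisfies $\nu_d(G,uv)\leq c^{d\delta}$.
\end{conjecture}

We also do not know whether global linkedness in $\CC^d$ can be decided in randomized polynomial time, for all $d$, with no restriction on the stress defect. Finally, all of our upper bounds apply to generic frameworks in $\RR^d$, since real realizations are also complex ones. For global linkedness in $\RR^d$, however, we have only shown that the conditions in Theorems~\ref{thm:one} and~\ref{thm:criterion} are sufficient.

\begin{thebibliography}{99}

\bibitem{BR} E.~D. Bolker and B.~Roth, When is a bipartite graph a rigid framework?, \emph{Pacific J. Math.} 90 (1980), 27--44.

\bibitem{BS} C.~Borcea and I.~Streinu, The number of embeddings of minimally rigid graphs, \emph{Discrete Comput. Geom.} 31 (2004), 287--303.

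\bibitem{Con} R.~Connelly, Generic global rigidity, \emph{Discrete Comput. Geom.} 33 (2005), 549--563.

\bibitem{Ful} W.~Fulton, \emph{Young Tableaux}, Cambridge University Press, 1997.

\bibitem{Gar} D.~Garamv\"olgyi, Stress-linked pairs of vertices and the generic stress matroid, arXiv:2308.16851.

\bibitem{GJJ} D.~Garamv\"olgyi, B.~Jackson and T.~Jord\'an, Sparsity, stress-independence and globally linked pairs in graph rigidity theory, \emph{Int. Math. Res. Not.} (2026), no.~18, rnag201.

\bibitem{GHT} S.~J. Gortler, A.~D. Healy and D.~P. Thurston, Characterizing generic global rigidity, \emph{Amer. J. Math.} 132 (2010), 897--939.

\bibitem{GT} S.~J. Gortler and D.~P. Thurston, Generic global rigidity in complex and pseudo-Euclidean spaces, in \emph{Rigidity and Symmetry}, Fields Inst. Commun. 70, Springer, 2014, 131--154.

\bibitem{JT} T.~Jord\'an and S.~Tanigawa, Characterizing globally linked pairs in graphs, arXiv:2603.25428.

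\bibitem{LRS} D.~G. Larman, C.~A. Rogers and J.~J. Seidel, On two-distance sets in Euclidean space, \emph{Bull. London Math. Soc.} 9 (1977), 261--267.

\bibitem{RW} B.~Roth and W.~Whiteley, Tensegrity frameworks, \emph{Trans. Amer. Math. Soc.} 265 (1981), 419--446.

\bibitem{Sch} J.~T. Schwartz, Fast probabilistic algorithms for verification of polynomial identities, \emph{J. ACM} 27 (1980), 701--717.

\end{thebibliography}

\appendix

\section{Proof of Corollary~\ref{cor:algorithm}}\label{app:algorithm}

We first describe the computation with indeterminate inputs. Whenever we need the rank or kernel of a matrix, we greedily choose a row basis and then a column basis of those rows. We call the resulting nonzero minor the \emph{pivot minor}. We write down kernel bases by Cramer's rule, with denominators cleared.

Compute bases of the stress spaces of $(G,p)$ and $(G',p)$, and from them bases of $K$ and $K(G',p)$. This gives $\delta$ and $B$. The entries of these bases are polynomials in $p$ of degree $|V|^{O(1)}$. Let $y$ be a combination of the resulting basis of $K^d$ with new indeterminate coefficients. Put $\lambda=Jy$, where $J$ is the Jacobian of $m_G$ at $p$.

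Let $\Delta$ be the pivot minor of $J$, with row set $E_0$ and column set $I$. Solve the equations in~\eqref{eq:curve} indexed by $E_0$, in the form $p(\tau)=p+\sum_{j\geq1}p_j\tau^j$ with each $p_j$ supported on $I$. Near $p$, all coordinates of $m_{G'}$ are holomorphic functions of those indexed by $E_0$. Hence this curve satisfies all of~\eqref{eq:curve} and yields $f_\lambda$.

Each $p_j$ is obtained from a linear system with the same matrix, of determinant $\Delta$. For $j\geq2$, the right-hand side is a sum of bilinear expressions in $p_i$ and $p_{j-i}$, where $0<i<j$. By induction, the entries of $\Delta^{2j-1}p_j$ are polynomials of degree at most $(2j-1)|V|^{O(1)}$. Compute them for $j\leq B^2$, and then perform the at most $B$ rank computations required by~\eqref{eq:pade}. By Theorem~\ref{thm:criterion}, the result is $\nu_d(G,uv)$.

After we clear powers of $\Delta$, the product of all pivot minors in this computation is a nonzero polynomial of degree $(|V|B)^{O(1)}$. Since $\delta\leq|V|$, this degree is $2^{O(|V|)}$. Substitute independent uniformly random integers of $O(|V|)$ bits for the indeterminates. By the Schwartz--Zippel lemma~\cite{Sch}, with probability at least $2/3$ no pivot minor vanishes. In that event the numerical computation makes the same greedy choices and returns the same answer.

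All numbers that occur are quotients of determinants or are given by the recursion above, so they have $(|V|B)^{O(1)}$ bits. The running time is therefore $(|V|B)^{O(1)}=2^{O(\delta)}|V|^{O(1)}$ when no pivot minor vanishes. In all other cases it is at most $2^{O(|V|)}$. Taking a sufficiently large constant in the number of random bits makes the contribution of those cases to the expected running time negligible. \qed

\end{document}
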